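# An exact stability criterion for the juggler's exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leskelä and Varpanen proved that the juggler's exclusion process is ergodic if its jump distributions are uniformly integrable, and asked whether bounded means suffice. We replace uniform integrability by a necessary and sufficient condition. For every set $\mathcal M$ of jump laws and every $n\ge2$, all $n$-particle processes built from $\mathcal M$ are ergodic if and only if an index $\gamma_{n-1}(\mathcal M)$ is less than $1$. Uniform integrability is the case in which the index is $0$. We evaluate the index in several cases and give an explicit criterion for ergodicity for all $n$ at once. The process remains recurrent when the index is less than $e$, and $e$ is the best constant independent of $n$. For every $n\ge2$ there are null recurrent and transient processes with bounded means, so the question has a negative answer.

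## 1. Introduction

### The model

Let $S_n$ be the set of $n$-element subsets of $\mathbb Z_+=\{0,1,\dots\}$. The *holes* of a finite set $B$ are the elements $\theta_B(0)<\theta_B(1)<\cdots$ of $\mathbb Z_+\setminus B$. If $0\in A$, put
$$A'=(A\setminus\{0\})-1,\qquad J_kA=A'\cup\{\theta_{A'}(k)\}.$$

A *juggler's exclusion process* (JEP) is a Markov chain $(X_t)$ on $S_n$ with the following transitions. From $A\not\ni0$ it makes an *idle step* to $A-1$. From $A\ni0$ it makes a *throw*, moving to $J_kA$ with probability $\mu_A(k)$. We call $k$ the *rank* and $\theta_{A'}(k)$ the *height* of the throw. This is the model of [1], parametrized by ranks. Since
$$k\le\theta_{A'}(k)\le k+n-1,\tag{1}$$
uniform integrability and boundedness of means have the same meaning for ranks and for heights.

As in [1], we assume $\mu_A(0)>0$. The ground state $G_n=\{0,\dots,n-1\}$ then has a self-loop, and it is accessible from every state by throws of rank $0$. Let $\tau=\inf\{t\ge1:X_t=G_n\}$. The JEP is *recurrent* if $P_A(\tau<\infty)=1$ for all $A$. It is *ergodic* if it has a unique stationary distribution and converges to it in total variation from every state. Ergodicity holds if $E_A\tau<\infty$ for all $A$.

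Throughout, $\mathcal M$ is a nonempty set of probability laws on $\mathbb Z_+$, each giving positive mass to $0$. An *$\mathcal M$-JEP* is a JEP with all $\mu_A\in\mathcal M$. Write $\bar\mu$ for the mean of $\mu$ and $\delta_k$ for the point mass at $k$, and set
$$r_K(\mu)=\sum_{k>K}k\mu(k),\qquad \Delta=\Delta(\mathcal M)=\lim_{K\to\infty}\sup_{\mu\in\mathcal M}r_K(\mu).$$
Thus $\mathcal M$ is uniformly integrable if and only if $\Delta=0$, and has bounded means if and only if $\Delta<\infty$.

### Previous results

Leskelä and Varpanen [1, Section 2] proved that every $\mathcal M$-JEP is ergodic if $\Delta=0$. Their drift argument extends directly to $\Delta<1$. They asked [1, Section 5] whether $\Delta<\infty$ suffices.

Other work concerns exactly solvable cases. Stationary distributions for bounded uniform and bounded geometric throws were found in [4] and [3]. Ayyer, Bouttier, Corteel and Nunzi [2, Section 3.1] solved the case of a single state-independent rank law $\mu$. Their invariant measure is finite exactly when $\bar\mu<\infty$. To my knowledge, the theorem of [1] has remained the best general ergodicity criterion, and the question has remained open.

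### New results

Suppose $\Delta<\infty$. Write $\mu_j\Rightarrow(\mu,d)$ if $\mu_j\to\mu$ pointwise and $\bar\mu_j\to\bar\mu+d$. Let $\mathcal L$ be the set of *limit pairs* $(\mu,d)$ obtained in this way from sequences in $\mathcal M$, with repetitions allowed. The number $d\ge0$ is the part of the mean that escapes to infinity.

Consider a juggler who, at each throw, chooses $(\mu,d)\in\mathcal L$, earns $d$, and draws the rank from $\mu$. The optimal expected earnings in $T$ steps from a finite nonempty set $C$ are defined by $V_0=0$ and
$$V_T(C)=\begin{cases}V_{T-1}(C-1),&0\notin C,\\[2pt] \displaystyle\sup_{(\mu,d)\in\mathcal L}\Big[d+\sum_k\mu(k)V_{T-1}(J_kC)\Big],&0\in C.\end{cases}\tag{2}$$
Define
$$\gamma_m=\gamma_m(\mathcal M)=\inf_{T\ge1}\frac{V_T(G_m)}{T}.$$
If $\Delta=\infty$, set $\gamma_m=\infty$.

**Theorem 1.** *For every $\mathcal M$ and every $n\ge2$, the following are equivalent:*

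1. *$\gamma_{n-1}(\mathcal M)<1$;*
2. *every $n$-particle $\mathcal M$-JEP is ergodic;*
3. *every $n$-particle $\mathcal M$-JEP has a stationary distribution.*

Condition 1 is therefore the weakest hypothesis on the set of rank laws that guarantees ergodicity. The next theorem makes it concrete.

**Theorem 2.** *Suppose $\Delta<\infty$.*

*(a) For $m\ge1$,*
$$\sup_{(\mu,d)\in\mathcal L}\frac{md}{m+\bar\mu}\le\gamma_m\le\gamma_{m+1}\le\Delta .$$
*The first inequality is an equality for $m=1$. Moreover $\gamma_m\to\Delta$, and $\gamma_m=0$ if and only if $\Delta=0$.*

*(b) Let $\mathcal M=\{\mu_1,\mu_2,\dots\}$, where $\mu_j\Rightarrow(\mu,d)$ and $\mu(0)>0$. Put $w_i=\mu([i,\infty))$. Then*
$$\gamma_m=d\,\frac{h_{m-1}(w_0,w_1,\dots)}{h_m(w_0,w_1,\dots)},$$
*where $h_m$ is the complete homogeneous symmetric function of degree $m$.*

*(c) All $\mathcal M$-JEPs, with any number of particles, are ergodic if and only if $\Delta\le1$ and $\mathcal M$ contains no sequence with $\mu_j(0)\to1$ and $\bar\mu_j\to1$.*

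For example, let $\mu(k)=(1-\alpha)\alpha^k$ be the memoryless rank law of [1], and let $\mathcal M$ consist of the laws $(1-d/j)\mu+(d/j)\delta_j$ for integers $j>d$. Here $\Delta=d$. By Theorems 1 and 2(b), all $n$-particle $\mathcal M$-JEPs are ergodic if and only if
$$d\,(1-\alpha^{n-1})<1.$$
So Theorem 1 gives ergodicity for families with arbitrarily large $\Delta$.

To describe what happens beyond the threshold, let $f_p(s)=(s^p-1)/p$, with $f_0=\log$. For $0\le p\le1$ put
$$\kappa(p)=\inf_{s>1}\frac{s}{f_p(s)},\qquad \kappa_n(p)=\inf_{s>1:\ s-s^{2-n}>1}\ \frac{s}{f_p(s-s^{2-n})}.$$
Calculus gives $\kappa(0)=e$, $\kappa(1)=1$, and $\kappa(p)=(1-p)^{1-1/p}$ for $0<p<1$. Also $\kappa_n(p)\downarrow\kappa(p)$ as $n\to\infty$. Taking $s=e$ shows that $\kappa_n(0)=e+O(e^{-n})$. The number $\kappa_2(0)=3.5911\ldots$ is the solution of $u\log u=u+1$.

**Theorem 3.** *Let $n\ge2$ and $0<p\le1$.*

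*(a) If $\gamma_{n-1}<e$, every $n$-particle $\mathcal M$-JEP is recurrent. If $\gamma_{n-1}<\kappa(p)$, then also $E_A\tau^p<\infty$ for all $A$.*

*(b) For $d>0$ let*
$$\mathcal M_d=\{(1-d/j)\delta_0+(d/j)\delta_j:\ j\in\mathbb Z,\ j>d\}.$$
*All these laws have mean $d$, and $\gamma_m(\mathcal M_d)=d$ for all $m$. If $d>\kappa_n(0)$, some $n$-particle $\mathcal M_d$-JEP is transient. If $d>\kappa_n(p)$, some $n$-particle $\mathcal M_d$-JEP has $E_{G_n}\tau^p=\infty$.*

*(c) If $\gamma_1<\kappa_2(0)$, every two-particle $\mathcal M$-JEP is recurrent.*

By (b), the constants in (a) are the best ones independent of $n$, and the constant in (c) is optimal.

The question of [1] thus has a negative answer for every $n\ge2$. For $1\le d<e$, Theorems 1 and 3(a) give a null recurrent JEP in which every rank law has mean $d$. For $d\ge3.6$, Theorem 3(b) gives a transient one. For fixed $n\ge3$ we do not determine the optimal recurrence constant exactly: it lies in $[e,\kappa_n(0)]$.

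The idea behind Theorem 1 is as follows. While one particle is very high, the other $n-1$ juggle on their own. The top height falls at speed $1$, and rare huge throws by the others can raise its expectation at rate $\gamma_{n-1}$. The main tool is a comparison principle for (2), proved in Section 3.

We assume $\Delta<\infty$ from now on, except at the end of Section 5. We write $\mu(\varphi)=\sum_k\mu(k)\varphi(k)$ for a function $\varphi$, and $M_t=\max X_t$.

## 2. Limit pairs

**Lemma 4.**

*(a) Every sequence in $\mathcal M$ has a subsequence converging to a limit pair $(\mu,d)$, where $\mu$ is a probability law and $d\ge0$.*

*(b) Let $\mu_j\Rightarrow(\mu,d)$. If $K_j\to\infty$, then $\limsup_j r_{K_j}(\mu_j)\le d$. If $\varphi(k)/k\to a\in\mathbb R$, then $\mu_j(\varphi)\to\mu(\varphi)+ad$.*

*(c) $\max\{d:(\mu,d)\in\mathcal L\}=\Delta$.*

*(d) Every sequence $(\lambda_j,d_j)$ in $\mathcal L$ has a subsequence along which $\lambda_j\to\mu$ pointwise and $\limsup d_j\le d$, for some $(\mu,d)\in\mathcal L$.*

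*(e) For bounded $\varphi$,*
$$\limsup_{K\to\infty}\ \sup_{\lambda\in\mathcal M}\,[r_K(\lambda)+\lambda(\varphi)]\le\sup_{(\mu,d)\in\mathcal L}[d+\mu(\varphi)].$$

*Proof.* (a) Bounded means give tightness, and Fatou's lemma gives $d\ge0$.

(b) For fixed $K$ we have $r_K(\mu_j)\to r_K(\mu)+d$. Letting $K\to\infty$ gives the first claim. The function $\varphi(k)-ak$ is $o(k)$, hence uniformly integrable under the $\mu_j$. This gives the second claim.

(c) The limit just stated shows that $d\le\sup_{\lambda\in\mathcal M}r_K(\lambda)$ for all $K$, so $d\le\Delta$. Conversely, choose $\mu_j\in\mathcal M$ with $r_j(\mu_j)\ge\Delta-1/j$, and apply (a) and (b).

(d) Choose $\mu_j\in\mathcal M$ with $\|\mu_j-\lambda_j\|_1\le1/j$ and $r_j(\mu_j)\ge d_j-1/j$, and apply (a) and (b).

(e) Apply (a) and (b) to a sequence of laws realizing the upper limit. ∎

## 3. The control problem

For $C\in S_m$, let $q_i(C)$ be the number of particles above the hole $\theta_C(i)$. The sequence $q(C)=(q_i(C))_{i\ge0}$ is nonincreasing; it is the conjugate of the partition used in [2]. We have $q(G_m)=0$ and $q_0(C)\le m$, with equality exactly when $0\notin C$.

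For a nonincreasing sequence $q$ and $k\ge0$, define
$$(\Phi_kq)_i=\begin{cases}q_i+1,&i<k,\\ q_{i+1},&i\ge k.\end{cases}$$
An idle step deletes the lowest hole, and a throw of rank $k$ fills hole number $k$. Hence
$$q(C-1)=\Phi_0q(C)\quad(0\notin C),\qquad q(J_kC)=\Phi_kq(C)\quad(0\in C).$$

Each $\Phi_k$ preserves nonincreasing sequences and the coordinatewise order. The sequences $\Phi_0\Phi_kq$ and $\Phi_k\Phi_0q$ can differ only in coordinate $k-1$, for $k\ge1$, where their values are $q_{k+1}$ and $q_k+1$ respectively. So $\Phi_0\Phi_kq\le\Phi_k\Phi_0q$, and by iteration
$$\Phi_0^j\Phi_kq\le\Phi_k\Phi_0^jq\qquad(j\ge0).\tag{3}$$
This yields a comparison principle, similar in spirit to the least action principle for sandpiles [6].

**Lemma 5.** *If $C,D\in S_m$ and $\Phi_0^jq(C)\le q(D)$, then $V_{T+j}(C)\ge V_T(D)$ for all $T\ge0$. The same holds if $\mathcal L$ is replaced in (2) by any nonempty subset.*

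*Proof.* We use induction on $T$ and, for fixed $T$, on $j$. The case $T=0$ holds because $V\ge0$. Let $T\ge1$.

If $0\notin D$, then $\Phi_0^{j+1}q(C)\le q(D-1)$. By induction on $T$, $V_{T+j}(C)\ge V_{T-1}(D-1)=V_T(D)$.

If $0\in D$ and $0\notin C$, then $q_0(C)=m>q_0(D)$, which forces $j\ge1$. Now $\Phi_0^{j-1}q(C-1)\le q(D)$. By induction on $j$, $V_{T+j}(C)=V_{T+j-1}(C-1)\ge V_T(D)$.

If $0\in C\cap D$, then (3) gives $\Phi_0^jq(J_kC)\le q(J_kD)$ for every $k$. By induction on $T$, $V_{T-1+j}(J_kC)\ge V_{T-1}(J_kD)$. Substitute this in (2). ∎

Write $R_m(T)=V_T(G_m)$.

**Lemma 6.** *Let $C\in S_m$.*

*(a) $V_T(C)$ depends only on $C\cap[0,T)$, even among sets of different sizes.*

*(b) $V_T(C)\le V_{T+1}(C)\le V_T(C)+\Delta$, with equality on the right if $T\in C$.*

*(c) $R_m(T)-\Delta\max C\le V_T(C)\le R_m(T)$.*

*(d) If $0\in C$ and $T\ge1$, then $V_T(C)-\Delta(k+1)\le V_{T-1}(J_kC)\le V_T(C)$.*

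*(e) $V_T(C)/T\to\gamma_m$ as $T\to\infty$.*

*Proof.* (a) For $T\ge1$, the set $C\cap[0,T)$ determines whether $0\in C$. It also determines the intersection with $[0,T-1)$ of $C-1$, or of each $J_kC$, as appropriate. Use induction.

(b) By Lemma 4(c), $V_1(C)=\Delta\mathbf 1\{0\in C\}$. Use induction in (2), noting that if $T\in C$ and $T\ge1$, then every successor of $C$ contains $T-1$.

(c) We have $q(G_m)\le q(C)$ and $\Phi_0^{\max C}q(C)=0=q(G_m)$. Apply Lemma 5 and (b).

(d) We have $\Phi_0^kq(J_kC)=\Phi_0^{k+1}q(C)\le q(C)$. So $V_{T+k}(J_kC)\ge V_T(C)$ by Lemma 5, and (b) gives the left inequality. The right inequality follows from Lemma 5, since $\Phi_0q(C)\le q(J_kC)$.

(e) Induction on $T$, starting from (c), gives $V_{T+S}(C)\le V_T(C)+R_m(S)$. Thus $R_m$ is subadditive, and $R_m(T)/T\to\gamma_m$ by Fekete's lemma. Now use (c). ∎

## 4. Sufficiency

In this section we prove Theorem 3(a). Its case $p=1$ gives the implication $1\Rightarrow2$ of Theorem 1.

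Fix an $n$-particle $\mathcal M$-JEP. Let $\xi_t$ and $Y_t$ be the rank and height of the throw made from $X_t$. Both are set to $0$ at an idle step. Put
$$U_{T,K}(A)=E_A\sum_{t<T}\xi_t\mathbf 1\{\xi_t>K\}.$$

**Lemma 7.** *For fixed $T$, we have $U_{T,K}(A)\le V_T(A)+o(1)$ as $K\to\infty$, uniformly in $A\in S_n$.*

*Proof.* We use induction on $T$. The case $T=0$ and the induction step for $0\notin A$ are immediate. For $0\in A$, let $\varphi_A(k)=V_{T-1}(J_kA)$. The Markov property and the induction hypothesis give
$$U_{T,K}(A)\le r_K(\mu_A)+\mu_A(\varphi_A)+o(1),$$
uniformly in $A$. The function $\varphi_A$ is bounded, and by Lemma 6(a) it depends only on $A\cap[0,T)$. So only finitely many such functions occur. Apply Lemma 4(e) to each of them, and use (2). ∎

*Proof of Theorem 3(a).* Let $0\le p\le1$ satisfy $\gamma_{n-1}<\kappa(p)$, and write $f=f_p$. Choose $T$ with $R_{n-1}(T)<\kappa(p)T$. Let $x=\max A$ be large, and put $z=x-T$. By Lemma 6(a) and (c),
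$$V_T(A)=V_T(A\setminus\{x\})\le R_{n-1}(T).$$
By (1), $Y_t>z$ implies $\xi_t>z-n$ and $Y_t\le(1+\frac n{z-n})\xi_t$. So Lemma 7 gives
$$E_A\sum_{t<T}Y_t\mathbf 1\{Y_t>z\}\le R_{n-1}(T)+o(1)\tag{4}$$
as $x\to\infty$, uniformly over $A$ with maximum $x$.

For $y>z$, the definition of $\kappa(p)$ gives
$$f(y)-f(z)=z^pf(y/z)\le z^{p-1}y/\kappa(p).$$
Also $M_T\le\max(z,Y_0,\dots,Y_{T-1})$, and $f(z)\le f(x)-Tx^{p-1}$ by concavity. Together with (4), this yields
$$E_Af(M_T)-f(x)\le x^{p-1}\Big(-T+\frac{R_{n-1}(T)}{\kappa(p)}+o(1)\Big).$$
Hence there are $\eta>0$ and $x_0\ge n$ such that the left side is at most $-\eta x^{p-1}$ whenever $x>x_0$.

The rest is a standard Lyapunov argument (compare [5]). Let $Z_j=M_{jT}\ge1$ and $\sigma=\inf\{j\ge0:Z_j\le x_0\}$. For any initial state $A$, with maximum $x$, the process
$$N_j=f(Z_{j\wedge\sigma})+\eta\sum_{i<j\wedge\sigma}Z_i^{p-1}$$
is a nonnegative supermartingale with $N_0\le x$.

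- Almost surely $(N_j)$ is bounded. Then $(Z_{j\wedge\sigma})$ is bounded, and boundedness of the sum forces $\sigma<\infty$.
- If $p=1$, then $E_A\sigma\le x/\eta$.
- Let $0<p<1$ and let $t\ge2$ be an integer. On $\{\sigma\ge t\}$, either $Z_i\ge t$ for some $i<t$, so that $N_i\ge f(t)$, or else $N_t\ge\eta t^p$. The maximal inequality gives $P_A(\sigma\ge t)\le cxt^{-p}$ for a constant $c$. Since $\kappa$ is continuous, we can run the whole argument with a slightly larger exponent. This gives $E_A\sigma^p\le c'x$.

Let $F=\{A:\max A\le x_0\}$. This is a finite set containing $G_n$. Bounded means give $E_AM_T<\infty$. So from every state the chain $(X_{jT})$ returns to $F$ almost surely, and if $p>0$ the return time has a finite $p$th moment.

Observed only in $F$, this chain is a finite Markov chain. The state $G_n$ is accessible in it from every state, because $G_n$ has a self-loop in the original chain. So the number of excursions needed to reach $G_n$ has finite mean. This proves recurrence. For $p>0$, the strong Markov property and the inequality $(\sum a_i)^p\le\sum a_i^p$ give $E_A\tau^p<\infty$. ∎

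## 5. Necessity

The implication $2\Rightarrow3$ of Theorem 1 is trivial. It remains to construct an $\mathcal M$-JEP with no stationary distribution whenever $\gamma_{n-1}\ge1$.

**Lemma 8.** *Let $Z_0,Z_1$ be finite nonnegative random variables with the same law. If $E(Z_1-Z_0)^-<\infty$, then $E(Z_1-Z_0)\le0$.*

*Proof.* The variable $Z_1\wedge L-Z_0\wedge L$ has mean zero and is at least $-(Z_1-Z_0)^-$. Let $L\to\infty$ and apply Fatou's lemma. ∎

### Bounded means

Suppose $\Delta<\infty$ and $\gamma:=\gamma_{n-1}\ge1$. By Lemma 6(b), $\Delta\ge\gamma\ge1$. We use the height of the top particle as the horizon of the control problem, and define
$$W(A)=V_{\max A}(A),\qquad A\in S_n.$$
Call a step from $A$ to $B$ an *overtaking* if $\max B\ge\max A$, and let $I(A,B)$ be the indicator of this event.

Let $x=\max A$. Since $n\ge2$, we have $x\ge1$, so every successor $B$ of $A$ contains $x-1$. If the step is not an overtaking, then $W(B)=V_{x-1}(B)$. If it is, Lemma 6(b) gives $W(B)\ge V_x(B)=V_{x-1}(B)+\Delta$. In both cases
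$$W(B)-\Delta I(A,B)\ge V_{x-1}(B).\tag{5}$$

**Choice of the rank laws.** Fix $A\ni0$ and put $\varphi(k)=W(J_kA)-\Delta I(A,J_kA)$. For large $k$ the thrown particle is the top one and lies at $k+n-1$. Then $W(J_kA)=V_{k+n-1}(A')$ by Lemma 6(a). Since $A'\in S_{n-1}$, Lemma 6(e) gives $\varphi(k)/k\to\gamma$.

By (2), there is $(\mu,d)\in\mathcal L$ with
$$d+\sum_k\mu(k)V_{x-1}(J_kA)>W(A)-2^{-x-1}.$$
Take $\mu_j\in\mathcal M$ with $\mu_j\Rightarrow(\mu,d)$. By Lemma 4(b), (5) and $\gamma\ge1$,
$$\lim_j\mu_j(\varphi)=\mu(\varphi)+\gamma d>W(A)-2^{-x-1}.$$
We may therefore choose $\mu_A\in\mathcal M$ with $\mu_A(\varphi)\ge W(A)-2^{-x-1}$. Doing this for every $A\ni0$ defines an $\mathcal M$-JEP.

An idle step is not an overtaking, and by (2) it leaves $W$ unchanged. So for every $A\in S_n$,
$$E_AW(X_1)-W(A)\ge\Delta\,E_AI(A,X_1)-2^{-\max A-1}.\tag{6}$$

**There is no stationary distribution.** Suppose there is one, and start the chain from it. Let $r$ be the probability that the first step is an overtaking. Stationarity gives
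$$P(M_0=x)=P(M_1=x)\le P(M_0=x+1)+P\big(I(X_0,X_1)=1,\ M_1=x\big).$$
Iterate this inequality and use $P(M_0=y)\to0$ as $y\to\infty$. We obtain $P(M_0=x)\le r$ for every $x$. In particular $r>0$.

By (5) and Lemma 6(d), a throw of rank $k$ decreases $W$ by at most $\Delta(k+1)$. Since the means are bounded, $(W(X_1)-W(X_0))^-$ is integrable. Averaging (6) now gives
$$E[W(X_1)-W(X_0)]\ge\Delta r-r\sum_{x\ge1}2^{-x-1}\ge r/2>0.$$
This contradicts Lemma 8.

### Unbounded means

If $\Delta=\infty$, choose $\mu_A\in\mathcal M$ with $\bar\mu_A\ge3\max A$. Suppose again that the chain has a stationary distribution and is started from it.

The variable $M_1-M_0+1$ is nonnegative. Its conditional mean given $X_0$ is at least $2M_0$ when $0\in X_0$. By Lemma 8,
$$E[M_0\mathbf 1\{0\in X_0\}]\le1/2.$$

Let $D_t=\max X_t-\min X_t$. An idle step leaves $D_t$ unchanged. A throw of height $Y$ has $D_0=M_0$ and $D_1\ge(Y-M_0)^+$. Hence $(D_1-D_0)^-\le M_0\mathbf 1\{0\in X_0\}$, which is integrable, and
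$$E(D_1-D_0)\ge E[M_0\mathbf 1\{0\in X_0\}]>0.$$
The last inequality holds because a throw eventually occurs from every state. This contradicts Lemma 8 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**(a)** Lemma 6(b) gives $\gamma_m\le\Delta$. Lemma 6(a) and (c) give
$$R_m(T)=V_T(G_m\cup\{T+m\})\le R_{m+1}(T),$$
so $\gamma_m\le\gamma_{m+1}$.

Fix $(\mu,d)\in\mathcal L$, start from $G_m$, and use the rank law $\mu$ at every throw. Let $Q_T$ be the number of throws in $T$ steps. Then $R_m(T)\ge d\,EQ_T$. The sum of the heights changes by $-m$ at an idle step. By (1), it changes by at most $-m+(k+m)$ at a throw of rank $k$. This sum is minimal at $G_m$, so
$$0\le-mT+(m+\bar\mu)EQ_T.$$
This proves the lower bound on $\gamma_m$. Applying it to a pair with $d=\Delta$ shows that $\gamma_m\to\Delta$, and that $\gamma_m>0$ if $\Delta>0$.

For $m=1$, take any $g>\sup_{\mathcal L}d/(1+\bar\mu)$. There is an integer $L$ such that
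$$d\le g\sum_k\mu(k)\min(k+1,L)\qquad\text{for all }(\mu,d)\in\mathcal L.\tag{7}$$
Otherwise, choose a violating pair for each $L$. Lemma 4(d) and Fatou's lemma then give a limit pair with $d\ge g(1+\bar\mu)$, a contradiction.

We claim that $V_T(\{x\})\le g(T+L-x)^+$, by induction on $T$. The step for $x\ge1$ is immediate. The step for $x=0$ follows from (7) and the inequality
$$(T-1+L-k)^+\le T+L-\min(k+1,L).$$
Thus $\gamma_1\le g$, as required.

**(b)** The limit pairs are $(\mu,d)$ and the pairs $(\mu_j,0)$. Let $\tilde V$ be defined by (2) using only the pair $(\mu,d)$. Lemma 5 applies to $\tilde V$ and gives $\tilde V_{T-1}(J_kC)\le\tilde V_T(C)$, as in Lemma 6(d). So adding pairs with zero reward does not increase the supremum, and $V=\tilde V$ by induction.

It follows that $\gamma_m$ is $d$ times the long-run frequency of throws in the $m$-particle JEP with constant rank law $\mu$. This chain is ergodic by [1]. By [2, Section 3.1], its stationary distribution is
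$$\pi(A)=\frac1{h_m(w)}\prod_{a\in A}w_{\ell(a)},$$
where $\ell(a)$ is the number of holes of $A$ below $a$. States correspond bijectively to the multisets $\{\ell(a):a\in A\}$, and $0\in A$ exactly when the multiset contains $0$. Since $w_0=1$, we get $\pi(0\in A)=h_{m-1}(w)/h_m(w)$.

**(c)** A sequence as in the statement exists exactly when $(\delta_0,1)\in\mathcal L$. If this holds, or if $\Delta>1$, then (a) gives $\gamma_m\ge1$ for some $m$. Theorem 1 then gives a nonergodic JEP.

Conversely, suppose $\Delta\le1$ and $(\delta_0,1)\notin\mathcal L$. By Lemma 4(c) and (d), there is $\varepsilon\in(0,1)$ such that every limit pair satisfies $d\le1-\varepsilon$ or $\mu(0)\le1-\varepsilon$. We claim that if the lowest hole of $C$ is at $i$, then
$$V_{i+1}(C)\le i+1-\varepsilon^i.$$
For $i=0$ both sides vanish. Let $i\ge1$. Then $V_i(J_0C)\le i$, and for $k\ge1$ the lowest hole of $J_kC$ is at $i-1$. By induction, the bracket in (2) is at most
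$$d+i-(1-\mu(0))\varepsilon^{i-1}\le i+1-\varepsilon^i,$$
which proves the claim.

Hence $\gamma_m\le R_m(m+1)/(m+1)<1$ for every $m$, and Theorem 1 covers all $n\ge2$. A one-particle JEP uses a single law with finite mean, so it is ergodic by [1]. ∎

## 7. Sharp recurrence constants

*Proof of Theorem 3(b).* The set $\mathcal M_d$ has $\Delta=d$ and has $(\delta_0,d)$ as a limit pair. So $\gamma_m=d$ by Theorem 2(a).

Let $0\le p\le1$ and $d>\kappa_n(p)$. Choose $s>1$ such that
$$\rho:=s-s^{2-n}>1,\qquad d\,f_p(\rho)>s.\tag{8}$$
If $p=0$, replace $p$ by a negative number so close to $0$ that (8) still holds. Write $f=f_p$.

At a state $A\ni0$ with maximum $x$, use the law
$$\mu_A=(1-d/j)\delta_0+(d/j)\delta_j,\qquad j=\lceil sx\rceil+\lceil d\rceil.$$
Call a throw of rank $j$ *large*. It lands above all other particles, at height $j+n-1\ge sx+n$.

Every state accessible from $G_n$ has the following property:
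$$b\ge sa\quad\text{whenever $a<b$ are occupied and $a\ge n$.}\tag{9}$$
Indeed, (9) holds for $G_n$. It is preserved by deleting a particle, by shifting down, and by a large throw. It is also preserved by a throw of rank $0$, which lands below $n$.

Apply (9) to the $n-1$ particles of $A'$. Either $\min A'<n$ or $\min A'\le s^{2-n}x$. In both cases $\min A'\le s^{2-n}x+n$.

Let $Z_i$ be the maximum of the configuration just before the $i$th throw, and suppose $Z_i=x$. If $x\ge n$, a throw of rank $0$ leaves site $0$ occupied and gives $Z_{i+1}=x-1$. A large throw is followed by $\min A'$ idle steps, so it gives
$$\rho x\le Z_{i+1}\le cx,\qquad c=s+d+n+1.$$
Therefore, conditionally on the past, the expected increment of $f(Z_i)$ for $x\ge n$ is at least
$$f(x-1)-f(x)+\frac dj\,x^pf(\rho)=x^{p-1}\Big(-1+\frac{d\,f(\rho)}s+o(1)\Big).$$
By (8), there is an integer $x_0\ge n$ such that this is positive for all $x>x_0$.

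From $G_n$, a finite run of large throws reaches, with positive probability and before time $\tau$, a state containing $0$ with maximum $x_1>x_0$. Start from there, take an integer $N>x_1$, and stop $(Z_i)$ when it leaves $(x_0,N)$. This happens almost surely, because a run of $N$ throws of rank $0$ forces an exit. The exit point is $x_0$ or lies in $[N,cN]$.

The stopped process $f(Z_i)$ is a bounded submartingale. So the probability of an upward exit is at least
$$\frac{f(x_1)-f(x_0)}{f(cN)-f(x_0)}.$$
On that event the maximum reaches $N$ before time $\tau$. Since the maximum falls by at most $1$ per step, we then have $\tau\ge N-n$.

If $p>0$, we conclude that $P_{G_n}(\tau\ge N-n)\ge c'N^{-p}$ for some $c'>0$, so $E_{G_n}\tau^p=\infty$. If $p<0$, then $f$ is bounded above, so $P_{G_n}(\tau=\infty)>0$. Since $G_n$ is accessible from every state, all states are then transient. ∎

*Proof of Theorem 3(c).* Just before a throw, a two-particle state has the form $A=\{0,x\}$. Put $D=x-\frac12$. After a throw of rank $k$, the gap between the particles is $x-1-k$ if $k\le x-2$, and $k+2-x$ otherwise. So the value of $D$ at the next throw is
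$$\tilde D=|D-(k+1)|.$$
We have $\log|1-u|\le-u$ for $0<u<1$. By the definition of $\kappa_2(0)$, we have $\log|1-u|\le u/\kappa_2(0)$ for $u>1$. Hence
$$D\,E_A\log\frac{\tilde D}D\le-\sum_{k+1<D}(k+1)\mu_A(k)+\frac1{\kappa_2(0)}\sum_{k+1>D}(k+1)\mu_A(k).$$

Consider any sequence of states with $D\to\infty$ and $\mu_A\Rightarrow(\mu,d)$. By Fatou's lemma, Lemma 4(b) and Theorem 2(a), the upper limit of the right side is at most
$$-(1+\bar\mu)+\frac d{\kappa_2(0)}\le-\Big(1-\frac{\gamma_1}{\kappa_2(0)}\Big)<0.$$
By Lemma 4(a), it follows that for some $\eta>0$ the nonnegative function $\log(2D)$ has drift at most $-\eta/D$ outside a finite set. The recurrence argument of Section 4, with $p=0$, now applies to the chain observed at throws. ∎
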